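\documentclass[12pt, letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[A short proof of scattering for the point NLS]{A short proof of scattering for the $L^2$ supercritical point NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation on the line with a focusing power nonlinearity concentrated at the origin. In the $L^2$ supercritical case, Adami, Fukuizumi and Holmer proved by concentration compactness that solutions below the ground state scatter in $H^1$. We give a short direct proof of their theorem. It rests on an exact monotonicity formula, whose weight is the logarithm of a cumulative mass of the solution. Completing a square in this formula gives an explicit bound for $\int_{\R}|\psi(0,t)|^6\,dt$ all the way up to the ground state threshold. Scattering then follows from the Hardy--Littlewood--Sobolev inequality.
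\end{abstract}

\maketitle

\section{Introduction}

A wave travelling through a linear medium that contains one very thin nonlinear layer can be modelled (see \cite{MB}) by
\begin{equation}\label{E:pNLS}
\left\{
\begin{array}{ll}
i\partial_t \psi + \partial_x^2 \psi + \delta(x) |\psi|^{p-1}\psi =0, & t\in \R,~ x\in \R, \\
\psi(x,0)=\psi_0(x), &
\end{array}
\right.
\end{equation}
where $p>1$ and $\delta$ is the Dirac mass at the origin. Throughout the paper we put
$$q(t):=\psi(0,t), \qquad F(t):=|q(t)|^{p-1}q(t).$$
Thus $\psi$ evolves freely for $x\neq0$, and $\partial_x\psi$ jumps by $-F(t)$ across $x=0$. The mass and the energy are
$$M(\psi)=\int_{\R}|\psi|^2\,dx, \qquad E(\psi)=\frac12\int_{\R}|\partial_x\psi|^2\,dx-\frac1{p+1}|\psi(0)|^{p+1}.$$

The Cauchy problem was solved in \cite{AT,HL}, and the threshold between global existence and blow-up was found in \cite{HL}; see \cite{Te} for a survey. Scattering below this threshold for $p>3$ is due to Adami, Fukuizumi and Holmer \cite{AFH}. They follow the method of Kenig and Merle \cite{KM,HR}, which involves a profile decomposition, a long-time perturbation theory, a minimal non scattering solution and a rigidity theorem. Ardila \cite{Ar} also used compactness to obtain a scattering criterion that covers some solutions at and above the threshold. For the defocusing cubic equation, Harrop-Griffiths, Killip and Vi\c san \cite{HKV} found a short proof of scattering in $L^2$, based on an inequality which depends on the defocusing sign. For the standard focusing NLS in three dimensions, Dodson and Murphy \cite{DM} replaced compactness by a truncated virial estimate. The truncation produces an error, so their spacetime bound grows with the length of the time interval and has to be combined with a scattering criterion of Tao \cite{T}.

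In this paper we prove the theorem of \cite{AFH} by means of an identity that has no such error and gives a global spacetime bound in one step.
\vspace{3mm}

{\bf Notation.} We write $\R_+=(0,\infty)$, $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$ and $\la f,g\ra=\int_{\R} f\bar g\,dx$. The indicator function of an interval $J$ is $\chi_J$. Subscripts $x$ and $t$ on a function denote derivatives, and $a\lesssim b$ means $a\le Cb$ with an absolute constant $C$.
\vspace{3mm}

Scaling singles out the space $\dot H^{\sigma_c}$, where $\sigma_c=\frac12-\frac1{p-1}$, so the $L^2$ supercritical range is $p>3$. The ground state is $\varphi_0(x)=2^{\frac1{p-1}}e^{-|x|}$. It gives equality in the elementary bound
\begin{equation}\label{E:GN}
|f(0)|^2\le \frac12\int_{\R}\big|\partial_x|f|^2\big|\,dx\le \|f\|_{L^2}\|\partial_x f\|_{L^2},\qquad f\in H^1(\R).
\end{equation}

The only facts about \eqref{E:pNLS} that we take from the literature are the following.

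\begin{proposition}[local theory, \cite{AT,HL}]\label{P:LWP}
Let $p>1$ and $\psi_0\in H^1$. The $H^1$ solution of \eqref{E:pNLS} exists on a maximal interval $(T_-,T_+)\ni0$, belongs to $C((T_-,T_+);H^1)$, and conserves $M$ and $E$. It satisfies \eqref{E:pNLS} in $H^{-1}$, that is,
\begin{equation}\label{E:Duhamel}
\psi(t)=e^{i(t-T)\partial_x^2}\psi(T)+i\int_T^t F(s)\,e^{i(t-s)\partial_x^2}\delta\,ds, \qquad t,T\in(T_-,T_+).
\end{equation}
If $T_\pm$ is finite, then $\|\partial_x\psi(t)\|_{L^2}\to\infty$ as $t\to T_\pm$.
\end{proposition}

Here is the result to be proved.

\begin{theorem}[asymptotic completeness, \cite{AFH}]\label{T:main}
Let $p>3$, and suppose that $\psi_0\in H^1$ satisfies
\begin{align}
M(\psi_0)^{\frac{1-\sigma_c}{\sigma_c}} E(\psi_0)&< M(\varphi_0)^{\frac{1-\sigma_c}{\sigma_c}} E(\varphi_0), \label{E:ME}\\
\|\psi_0\|_{L^2}^{\frac{1-\sigma_c}{\sigma_c}} \|\partial_x \psi_0\|_{L^2} &< \|\varphi_0 \|_{L^2}^{\frac{1-\sigma_c}{\sigma_c}}\| \partial_x \varphi_0 \|_{L^2}. \label{E:MK}
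\end{align}
Then the $H^1$ solution $\psi$ of \eqref{E:pNLS} is global, and there are $\psi^\pm\in H^1$ with
$$\lim_{t\to\pm\infty}\|e^{-it\partial_x^2}\psi(t)-\psi^\pm\|_{H^1}=0.$$
\end{theorem}

The idea is as follows. Let $u$ be the even part of $\psi$. For a constant $\mu>M(\psi_0)/2$, consider
$$I(t)=2\int_0^\infty \log\Big(\frac{\mu}{\mu-\int_0^x|u(y,t)|^2\,dy}\Big)\,\Im(\bar u u_x)\,dx.$$
The weight is bounded, so $I$ is controlled by the $H^1$ norm. A few lines of calculus give, formally,
\begin{equation}\label{E:idea}
I'(t)=\frac{|q(t)|^6}{\mu^2}\big(1-\mu|q(t)|^{p-3}\big)+\text{(the integral of a square)}.
\end{equation}
The hypotheses of the theorem imply $\sup_t M(\psi_0)|q(t)|^{p-3}<2$. This is exactly the condition under which $\mu$ can be chosen to keep the bracket uniformly positive. Hence $q\in L^6(\R)$. To see why the logarithm is the right function, take $u=\varphi_0$ and the limiting value $\mu=M(\varphi_0)/2$. The weight is then the virial weight $2x$, and both terms on the right of \eqref{E:idea} vanish.

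Weights built from the solution have a history. The one dimensional interaction Morawetz identity of Planchon and Vega \cite{PV} and of Colliander, Grillakis and Tzirakis \cite{CGT} uses the cumulative mass itself as a weight, and the cancellation of $j^2$ in Section 3 is the one that occurs there. Recently Yang \cite{Y} used a bounded weight depending nonlinearly on the cumulative mass, constructed by convex projection and averaging, to prove blow-up for the 3D cubic NLS. We have not found the weight above or the identity \eqref{E:idea} in the literature. The other ingredients are standard. The $L^4$ estimates of Section 2 are Strichartz estimates restricted to $x=0$, as used in \cite{HKV}. The pairing of a past with a future Duhamel integral is the double Duhamel argument (see \cite{T}). Section 4 is the usual energy trapping argument of \cite{HR,HL}, applied to $|q|$.

Section 2 shows that an $H^1$ bounded solution with $q\in L^6$ scatters. Section 3 contains the monotonicity formula and the $L^6$ bound, and Section 4 completes the proof of Theorem \ref{T:main}. The zero solution being trivial, we assume from now on that $M:=M(\psi_0)>0$.

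\section{Linear estimates and scattering criterion}

We will use the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} in the form
\begin{equation}\label{E:HLS}
\big\||t|^{-1/2}*G\big\|_{L^4(\R)}\lesssim\|G\|_{L^{4/3}(\R)}.
\end{equation}
For a bounded measurable function $G$ with compact support, define
$$\A G:=\int_{\R}G(s)\,e^{-is\partial_x^2}\delta\,ds, \qquad\text{so that}\qquad \widehat{\A G}(\xi)=\int_{\R}e^{is\xi^2}G(s)\,ds.$$

\begin{lemma}\label{L:linear}
Let $G,H$ be bounded, measurable and compactly supported, and let $f\in H^1$.
\begin{itemize}
\item[(1)] $\|\A G\|_{L^2}\lesssim\|G\|_{L^{4/3}}$ and $\|[e^{it\partial_x^2}f](0)\|_{L^4_t(\R)}\lesssim\|f\|_{L^2}$.
\item[(2)] If $\A G$ and $\A H$ belong to $H^1$, then
$$|\la\partial_x\A G,\partial_x\A H\ra|\lesssim\iint\frac{|G(s)|\,|H(s')|}{|s-s'|^{3/2}}\,ds\,ds'.$$
\end{itemize}
\end{lemma}

\begin{proof}
For $k=0,1$ and $\Re z>0$ we have $\int_{\R}\xi^{2k}e^{-z\xi^2}d\xi=\Gamma(k+\frac12)z^{-k-\frac12}$. Taking $z=\varepsilon-i(s-s')$ with $\varepsilon>0$ and using Fubini's theorem, we get
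$$\Big|\int_{\R}e^{-\varepsilon\xi^2}\xi^{2k}\,\widehat{\A G}\;\overline{\widehat{\A H}}\,d\xi\Big|\lesssim\iint\frac{|G(s)|\,|H(s')|}{|s-s'|^{k+\frac12}}\,ds\,ds'.$$
Let $\varepsilon\to0$. For $k=1$, dominated convergence gives (2). For $k=0$ and $H=G$, monotone convergence and \eqref{E:HLS} give the first bound in (1). The second is its dual, because $\int[e^{it\partial_x^2}f](0)\,\overline{G(t)}\,dt=\la f,\A G\ra$.
\end{proof}

\begin{proposition}[scattering criterion]\label{P:criterion}
Let $p>3$, and let $\psi$ be an $H^1$ solution of \eqref{E:pNLS} on $[0,\infty)$ with
$$\sup_{t\ge0}\|\psi(t)\|_{H^1}<\infty \qquad\text{and}\qquad q\in L^6(\R_+).$$
Then $v(t):=e^{-it\partial_x^2}\psi(t)$ converges in $H^1$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: $q\in L^4(\R_+)$.} By \eqref{E:GN}, $q$ is bounded. Hence $|F|\le C|q|^{3+\theta}$ for some constant $C$, where $\theta=\min\{1,p-3\}>0$. At $x=0$, formula \eqref{E:Duhamel} reads
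$$q(t)=[e^{i(t-T)\partial_x^2}\psi(T)](0)+i\int_T^t\frac{F(s)}{\sqrt{4\pi i(t-s)}}\,ds,\qquad 0\le T\le t.$$
Put $X(t)=\|q\|_{L^4(T,t)}$. We apply Lemma \ref{L:linear}(1), conservation of mass, \eqref{E:HLS}, and H\"older's inequality with $\frac34=\frac{3-2\theta}{4}+\frac{3\theta}{6}$. This gives
$$X(t)\le K+C_1\|q\|_{L^6(T,\infty)}^{3\theta}\,X(t)^{3-2\theta},$$
with constants $K,C_1>0$ independent of $T$ and $t$. Fix $T$ so large that $C_1\|q\|_{L^6(T,\infty)}^{3\theta}(2K)^{3-2\theta}<K$. Then the continuous function $X$ vanishes at $T$ and cannot take the value $2K$, so it stays below $2K$. Thus $q\in L^4(\R_+)$. Since $q$ is bounded and $p>3$, it follows that
\begin{equation}\label{E:F}
F\in L^{4/3}(\R_+)\cap L^\infty(\R_+).
\end{equation}

\emph{Step 2: convergence in $L^2$.} By \eqref{E:Duhamel},
\begin{equation}\label{E:v}
v(t')-v(t)=i\A(\chi_{[t,t']}F),\qquad 0\le t<t'.
\end{equation}
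By Lemma \ref{L:linear}(1) and \eqref{E:F}, $v(t)$ converges in $L^2$ to some $\psi^+$. As $v$ is bounded in $H^1$, we have $\psi^+\in H^1$ and $v(t)\rightharpoonup\psi^+$ weakly in $H^1$.

\emph{Step 3: convergence of the derivative.} Let
$$h(t)=\int_0^\infty\frac{|F(s)|}{|t-s|^{3/4}}\,ds.$$
The kernel $|s|^{-3/4}$ lies in $L^{6/5}+L^2$, and $F\in L^6\cap L^2$ by \eqref{E:F}. The convolution of an $L^r$ function with an $L^{r'}$ function, $1<r<\infty$, vanishes at infinity, so $h(t)\to0$ as $t\to\infty$.

If $s<t<s'$, then $(s'-s)^{3/2}\ge(t-s)^{3/4}(s'-t)^{3/4}$. Therefore \eqref{E:v} and Lemma \ref{L:linear}(2) give, for $0<t<t'$,
$$\big|\la v_x(t)-v_x(0),\,v_x(t)-v_x(t')\ra\big|\lesssim h(t)^2.$$
Letting $t'\to\infty$, we may replace $v(t')$ by its weak limit $\psi^+$. Consequently
$$\|v_x(t)-\psi^+_x\|_{L^2}^2\lesssim h(t)^2+\big|\la v_x(0)-\psi^+_x,\,v_x(t)-\psi^+_x\ra\big|.$$
The last term also tends to zero, again by weak convergence.
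\end{proof}

\section{Monotonicity formula}

We first prove an identity for the free equation on the half-line. No boundary condition is imposed.

\begin{lemma}[monotonicity formula]\label{L:mono}
Let $u\in C^1(\R;H^3(\R_+))$ solve $iu_t+u_{xx}=0$ for $x>0$, and let $\mu>\sup_t\|u(t)\|_{L^2(\R_+)}^2$. Define
$$\rho=|u|^2,\qquad j=2\Im(\bar uu_x),\qquad m(x,t)=\mu-\int_0^x\rho(y,t)\,dy,$$
$$w=\log\frac{\mu}{m},\qquad I(t)=\int_0^\infty w\,j\,dx.$$
Then
\begin{equation}\label{E:mono}
\begin{aligned}
I'(t)={}&2\int_0^\infty\frac1m\Big(\rho_x+\frac{\rho^2}{m}\Big)^2dx\\
&+\frac{\rho(0,t)^3}{\mu^2}+\frac{\rho(0,t)\,\rho_x(0,t)}{\mu}+j(0,t)\int_0^\infty\frac jm\,dx.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The function $m$ lies between two positive constants, and $u,u_x,u_{xx}$ tend to zero as $x\to\infty$. So all the integrals below converge, and there are no boundary terms at infinity. The local conservation laws are
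$$\rho_t=-j_x,\qquad j_t=\big(\rho_{xx}-4|u_x|^2\big)_x.$$
The first gives $m_t=j-j(0,t)$, while $m_x=-\rho$ by definition. Hence
$$w(0,t)=0,\qquad w_x=\frac\rho m,\qquad w_t=\frac{j(0,t)-j}{m}.$$
Differentiating $I$ and integrating by parts once, we obtain
$$I'(t)=j(0,t)\int_0^\infty\frac jm\,dx+\int_0^\infty\frac{4\rho|u_x|^2-j^2-\rho\rho_{xx}}{m}\,dx.$$
Since $2\bar uu_x=\rho_x+ij$, we have $4\rho|u_x|^2-j^2=\rho_x^2$. Moreover, using $m_x=-\rho$,
$$\Big(\frac{\rho\rho_x}{m}+\frac{\rho^3}{m^2}\Big)_x=\frac{\rho_x^2+\rho\rho_{xx}}{m}+\frac{4\rho^2\rho_x}{m^2}+\frac{2\rho^4}{m^3}.$$
This can be rewritten as
$$\frac{\rho_x^2-\rho\rho_{xx}}{m}=\frac2m\Big(\rho_x+\frac{\rho^2}{m}\Big)^2-\Big(\frac{\rho\rho_x}{m}+\frac{\rho^3}{m^2}\Big)_x.$$
Integrating over $\R_+$ and using $m(0,t)=\mu$ yields \eqref{E:mono}.
\end{proof}

\begin{proposition}[a priori bound]\label{P:L6}
Let $p>3$, and let $\psi$ be a global $H^1$ solution of \eqref{E:pNLS} with $B:=\sup_t\|\partial_x\psi(t)\|_{L^2}<\infty$. Suppose that, for some $0<\kappa<1$,
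\begin{equation}\label{E:sub}
M|q(t)|^{p-3}\le2-2\kappa\qquad\text{for all }t\in\R.
\end{equation}
Then
\begin{equation}\label{E:L6}
\int_{\R}|q(t)|^6\,dt\le\frac4\kappa\log\Big(\frac2\kappa\Big)M^{5/2}B.
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{L:mono} to the even part of $\psi$, smoothed in time. Let $\zeta_\varepsilon\in C_c^\infty(\R)$ be a standard nonnegative mollifier. Set $q_\varepsilon=\zeta_\varepsilon*q$, $F_\varepsilon=\zeta_\varepsilon*F$ and
$$u(x,t)=\int_{\R}\zeta_\varepsilon(t-s)\,\frac{\psi(x,s)+\psi(-x,s)}{2}\,ds.$$
Then $u\in C^\infty(\R;H^1(\R))$ is even in $x$ and solves $iu_t+u_{xx}+F_\varepsilon\delta=0$. On $\R_+$ this says $u_{xx}=-iu_t$, so $u\in C^\infty(\R;H^3(\R_+))$. At the origin, evenness and the jump of $u_x$ give
$$u(0,t)=q_\varepsilon(t),\qquad 2u_x(0+,t)=-F_\varepsilon(t).$$
Since $q$ and $F$ are continuous, it follows that as $\varepsilon\to0$, locally uniformly in $t$,
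\begin{equation}\label{E:boundary}
\rho(0,t)\to|q(t)|^2,\qquad \rho_x(0+,t)+ij(0+,t)=-\overline{q_\varepsilon(t)}F_\varepsilon(t)\to-|q(t)|^{p+1}.
\end{equation}
In particular $j(0+,t)\to0$.

By Minkowski's inequality and evenness, $\|u(t)\|_{L^2(\R_+)}^2\le M/2$ and $\|u_x(t)\|_{L^2(\R_+)}^2\le B^2/2$. Choose $\mu=M/(2-\kappa)$. Then, for all $\varepsilon$ and $t$,
$$\frac{\kappa\mu}{2}\le m\le\mu,\qquad \int_0^\infty|j|\,dx\le M^{1/2}B,\qquad |I(t)|\le M^{1/2}B\log\frac2\kappa.$$
Integrate \eqref{E:mono} over $[-T,T]$, discard the square, and let $\varepsilon\to0$ using \eqref{E:boundary}. The last term of \eqref{E:mono} disappears, because $\int_0^\infty j/m\,dx$ is uniformly bounded. We are left with
$$\int_{-T}^{T}\frac{|q|^6}{\mu^2}\big(1-\mu|q|^{p-3}\big)\,dt\le2M^{1/2}B\log\frac2\kappa.$$
By \eqref{E:sub}, $1-\mu|q|^{p-3}\ge\frac{\kappa}{2-\kappa}\ge\frac\kappa2$. Since $\mu\le M$ and $T$ is arbitrary, \eqref{E:L6} follows.
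\end{proof}

\section{Solutions below the ground state}

It remains to check the hypotheses of Proposition \ref{P:L6}.

\begin{lemma}\label{L:trap}
Under the assumptions of Theorem \ref{T:main}, the solution $\psi$ is global, is bounded in $H^1$, and satisfies \eqref{E:sub} for some $0<\kappa<1$.
\end{lemma}

\begin{proof}
Put $\alpha=\frac{1-\sigma_c}{\sigma_c}=\frac{p+1}{p-3}$ and $y(t)=M|q(t)|^{p-3}$. Then $y^{\alpha-1}=M^{\alpha-1}|q|^4$ and $y^\alpha=M^\alpha|q|^{p+1}$. By \eqref{E:GN} and the conservation laws,
\begin{equation}\label{E:trap}
y(t)^{\alpha-1}\le M^\alpha\|\partial_x\psi(t)\|_{L^2}^2,\qquad g(y(t))\le M^\alpha E(\psi_0),
\end{equation}
where $g(y)=\frac12y^{\alpha-1}-\frac1{p+1}y^\alpha$. For the ground state we have
$$M(\varphi_0)=\|\partial_x\varphi_0\|_{L^2}^2=\varphi_0(0)^2=2^{\frac2{p-1}}.$$
So the value of $y$ for $\varphi_0$ is $2$, and both inequalities in \eqref{E:trap} are equalities for $\varphi_0$. Hence \eqref{E:ME} says that $M^\alpha E(\psi_0)<g(2)$, and \eqref{E:MK} implies $y(0)<2$.

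Choose $0<\kappa<1$ such that $g>M^\alpha E(\psi_0)$ on $[2-2\kappa,2]$. By \eqref{E:trap}, the continuous function $y(t)$ avoids this interval. As $y(0)<2$, we get $y(t)<2-2\kappa$ throughout $(T_-,T_+)$. In particular $q$ is bounded, and therefore so is
$$\|\partial_x\psi(t)\|_{L^2}^2=2E(\psi_0)+\frac2{p+1}|q(t)|^{p+1}.$$
By Proposition \ref{P:LWP}, the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Lemma \ref{L:trap} and Proposition \ref{P:L6} show that $\psi$ is global and bounded in $H^1$, with $q\in L^6(\R)$. Proposition \ref{P:criterion} then gives the limit $\psi^+$. Applying the same proposition to the solution $\overline{\psi(x,-t)}$ gives $\psi^-$.
\end{proof}

\end{document}
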